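\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Causality theory for Dini continuous Lorentzian metrics of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exponential map of a Dini continuous $H^1$-metric with locally bounded
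curvature is a local bi-Lipschitz homeomorphism which determines the local causal structure.
The Dini condition is optimal, and such metrics need not be $C^{1,1}$ in any chart.
\end{abstract}

\section{Introduction}

Causality theory starts from a local fact: near a point $p$, the chronological and causal
futures of $p$ are the images of the corresponding cones in $T_pM$ under the exponential map.
Kunzinger, Steinbauer, Stojkovi\'c and Vickers (\cite{KSSV}, building on \cite{KSS}) and,
independently, Minguzzi (\cite{M}) proved this for $C^{1,1}$-metrics, together with the Gauss
lemma and the existence of totally normal neighbourhoods.

Below $C^{1,1}$ only parts of this picture are known to survive. For Lipschitz metrics the
push-up principle holds (\cite{CG}), and maximising curves have a causal character (\cite{GL})
and are geodesics in the sense of Filippov (\cite{LLS}). But already for $C^{1,\alpha}$-metrics
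with $\alpha<1$, geodesics may branch or fail to be locally extremal (\cite{HW}). For H\"older
metrics, light cones may have interior points (\cite{CG}) and chronological futures need not be
open (\cite{GKSS}).

A physical reason for considering $C^{1,1}$-metrics is that their tidal forces are bounded, so
it is natural to ask whether bounded curvature alone suffices. In Riemannian geometry this is
the subject of Nikolaev's theory (\cite{N}, see also \cite{KL}). For smooth Lorentzian metrics,
estimates in terms of curvature were obtained by Anderson (\cite{A}) and by Chen and LeFloch
(\cite{CleF}). Reintjes and Temple showed that a metric in $W^{1,q}$, $q>n=\dim M$, with
curvature in $L^q$ is of class $W^{2,q}$ in suitable coordinates (\cite{RT1,RT2}). They used such
coordinates to define geodesics, and proved uniqueness when the curvature lies in $W^{1,q}$
(\cite{RT3}). Recently Kunzinger, Reintjes, Steinbauer and Vega-Gonz\'alez (\cite{KRSV}) showed
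that $W^{1,q}$-metrics with curvature in $L^q$ are causally plain and satisfy Hawking's theorem
if $q>2n$; they also relate maximisers to geodesics and give a non-branching result.

Here we obtain the full local theory for metrics of bounded curvature, and we determine exactly
which moduli of continuity of the metric allow it. By a \emph{GT-metric} we mean a continuous
pseudo-Riemannian metric of class $H^1_\loc=W^{1,2}_\loc$. These are the continuous members of
the class in which Geroch and Traschen (\cite{GT}) define the Riemann tensor as a distribution.
We say that $g$ has \emph{locally bounded curvature} if the components of this distribution are
in $L^\infty_\loc$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$
on $[0,\infty)$ with $\omega(0)=0$. We write $g\in C^\omega$ if locally
$|g(x)-g(y)|\le C\omega(|x-y|)$, and call $g$ \emph{Dini continuous} if this holds for some
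$\omega$ with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)}{r}\,dr<\infty .
\end{equation}
A \emph{$C^1$-chart} is a $C^1$-diffeomorphism from an open subset of $M$ onto an open subset of
$\R^n$. We call it \emph{regular} if in this chart $g\in W^{2,q}_\loc$ for all $q<\infty$ and
$\pa g$ is locally log-Lipschitz, i.e., has modulus $r\log(1/r)$ for small $r$.

\begin{Theorem}\label{main}
Let $g$ be a Dini continuous GT-metric with locally bounded curvature on a smooth manifold $M$.
Then the regular charts form a $C^2$-atlas, and the geodesics defined by this atlas are uniquely
determined by their initial velocities. Every point has a basis of open neighbourhoods $U$ such
that for all $p\in U$:
\begin{itemize}
\item[(i)] $\exp_p$ is a bi-Lipschitz homeomorphism from a star-shaped open set
$\tilde U_p\subseteq T_pM$ onto $U$, and the Gauss lemma holds wherever $\exp_p$ is
differentiable.
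\end{itemize}
If $g$ is Lorentzian and time-oriented, then in addition:
\begin{itemize}
\item[(ii)] With $I^+(0)$, $J^+(0)$ the open and the closed future cone in $T_pM$, and with
boundaries taken in $U$,
\begin{gather*}
I^+(p,U)=\exp_p(I^+(0)\cap\tilde U_p),\qquad J^+(p,U)=\exp_p(J^+(0)\cap\tilde U_p),\\
\pa I^+(p,U)=\pa J^+(p,U)=\exp_p(\pa I^+(0)\cap\tilde U_p).
\end{gather*}
\item[(iii)] For $q\in J^+(p,U)\setminus\{p\}$, the radial geodesic is, up to
reparametrisation, the unique longest causal curve in $U$ from $p$ to $q$.
\end{itemize}
\end{Theorem}

The hypotheses hold for all $C^{1,1}$-metrics, so this contains the main theorem of \cite{KSSV}.
Given bounded curvature, they also hold for Lipschitz metrics, for $W^{1,q}$-metrics with $q>n$,
and for $H^1$-metrics that are H\"older continuous of any exponent. A quantitative form of (i)
is in fact equivalent to the curvature bound (Th.\ \ref{converse}).

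One would like to drop the Dini condition, or to bound only the Ricci tensor. Neither is
possible:

\begin{Theorem}\label{sharp}\leavevmode
\begin{itemize}
\item[(i)] Let $n\ge2$ and let $\omega$ be any modulus violating \eqref{dini}. There is a
Lorentzian GT-metric $g\in C^\omega$ on $\R^n$, smooth off $0$ and with vanishing distributional
curvature, such that $|\gamma(t)|/t\to\infty$ as $t\to0$ for every affinely parametrised timelike
geodesic $\gamma:(0,1]\to\R^n\setminus\{0\}$ with $\gamma(0+)=0$. Thus there is no Lipschitz
exponential map at $0$.
\item[(ii)] For $n\ge4$ there is a Lorentzian GT-metric with bounded curvature and modulus
$(\log 1/r)^{-1/2}$, and a point each of whose neighbourhoods $U$ contains points $p$ and
$q\in I^+(p,U)$ that are not joined by a unique longest causal curve in $U$.
\item[(iii)] For $n\geq 4$ the same failure of uniqueness occurs for a metric which is in
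$W^{2,q}_\loc$ for all $q<\infty$ and has continuous Ricci tensor.
\end{itemize}
\end{Theorem}

So Th.\ \ref{main} holds for all GT-metrics in $C^\omega$ with locally bounded curvature if and
only if $\omega$ satisfies \eqref{dini}. By (ii), its failure for continuous metrics cannot be
repaired by changing the differentiable structure or the notion of geodesic.

Finally, Th.\ \ref{main} cannot be reduced to the $C^{1,1}$-theory by a better choice of
coordinates:

\begin{Theorem}\label{notc11}
In every dimension $n\ge2$ and every signature there is a $C^1$-metric with continuous
curvature tensor which is not $C^{1,1}$ in any $C^1$-chart on any non-empty open set.
\end{Theorem}

Whether Lipschitz metrics of bounded curvature can be made $C^{1,1}$ was asked by Reintjes and
Temple in connection with shock waves (see \cite{RT4}). Th.\ \ref{notc11} answers this in the
negative for general metrics, though it says nothing about the particular metrics produced by
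fluid shocks. It also answers the Riemannian version of the question, posed by Kapovitch and
Lytchak in \cite[Sec.\ 1.3]{KL}, who point out that Peters' earlier example only rules out
harmonic coordinates. A related obstruction, to isometric immersions with bounded mean
curvature, is the subject of \cite{Ch}.

The paper is organised as follows. In section 2 we construct regular charts from an elliptic
gauge condition, and then regularise the metric in these charts to control the exponential map
and prove the Gauss lemma. Section 3 derives the local causal structure, completing the proof of
Th.\ \ref{main}. Section 4 contains the converse and the proofs of Theorems \ref{sharp} and
\ref{notc11}.

\section{Regularisation techniques}

In a chart, $|\cdot|$, the balls $B_r$, $\tr$, $\dv$ and $\Delta$ are always Euclidean, and
$\eta$ denotes a constant metric, diagonal with entries $\pm1$ unless stated otherwise. The
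covariant Riemann tensor of a GT-metric is
\begin{equation}\label{riem}
R[g]=L(g)+N(g,\pa g),\qquad
L(g)_{ijkl}=\tfrac12\big(\pa_j\pa_kg_{il}+\pa_i\pa_lg_{jk}-\pa_i\pa_kg_{jl}-\pa_j\pa_lg_{ik}\big),
\end{equation}
where $N$ is a quadratic form in $\pa g$ whose coefficients are smooth functions of $g$. Thus
$R[g]\in H^{-1}_\loc+L^1_\loc$. We first record how this distribution transforms. (For the
regularity of isometries of H\"older metrics see \cite{CH,B}.)

\begin{Lemma}\label{inv}
Let $F$ be a $C^1$-diffeomorphism between open subsets of $\R^n$, let $g'$ be a continuous
metric and $g=F^*g'$.
\begin{itemize}
\item[(i)] If $F\in H^2_\loc$ and one of $g,g'$ is a GT-metric, then so is the other. If
moreover one of them has locally bounded curvature, then so does the other, and $R[g]=F^*R[g']$.
\item[(ii)] If $g$ and $g'$ are GT-metrics then $F\in H^2_\loc$. If both are $C^1$, then $F$ is
$C^2$ and maps geodesics to geodesics.
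\end{itemize}
\end{Lemma}
\begin{proof}
All claims are local.

(i) The algebra $C^0\cap H^1_\loc$ is stable under composition with $C^1$-diffeomorphisms. This
gives $F^{-1}\in H^2_\loc$ and the first claim. After one integration by parts in $L$, the
pairing $\langle R[g],T\rangle$ is defined for compactly supported tensor densities
$T\in C^0\cap H^1$. It is jointly continuous in $g$ and $T$ for the $C^0\cap H^1$-norm when
supports stay in a fixed compact set. Let $F_k$, $g'_k$ be mollifications and let $T$ be a smooth
test density with small support. Then $F_k^*g'_k\to g$ and $F_k^*T\to F^*T$ in this norm, so the
smooth transformation law yields $\langle R[g'],T\rangle=\langle R[g],F^*T\rangle$. If $R[g]$ is
locally bounded, then the right hand side is an ordinary integral, as one sees by mollifying
$F^*T$, and the claim follows. The other case is symmetric.

(ii) Near a given point $x_0$ we may assume that $DF(x_0)=I$ and $g(x_0)=\eta$. Set
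$F_h=(F(\cdot+h)-F)/|h|$. Taking difference quotients in $g=DF^T(g'\circ F)DF$ gives, on a small
ball around $x_0$,
\[
|DF_h^T\eta+\eta DF_h|\le\tfrac12|DF_h|+b_h,
\]
with $b_h$ bounded in $L^2$ as $h\to0$. Apply Korn's inequality
$\|Dw\|_{L^2}\le\|Dw+Dw^T\|_{L^2}$ to $w=\chi\eta F_h$, where $\chi$ is a cut-off function. Since
$F_h$ is bounded, $\chi DF_h$ is bounded in $L^2$, so $F\in H^2_\loc$. The usual computation now
gives, almost everywhere,
\[
\pa_i\pa_jF^a=\Gamma^k_{ij}\pa_kF^a-({\Gamma'}^a_{bc}\circ F)\,\pa_iF^b\pa_jF^c .
\]
For $C^1$-metrics the right hand side is continuous, which proves the last claim.
\end{proof}

We will use the following form of Campanato's method twice (cf.\ \cite[Ch.\ III, VI]{Gi}).

\begin{remark}\label{camp}
Write $\|\cdot\|_r$ for the $L^2$-norm on $B_r(x)$ with respect to normalised Lebesgue measure.
For $w\in H^1$ let $(Dw)_r$ be the mean of $Dw$ on $B_r(x)$, let $E(r)=\|Dw-(Dw)_r\|_r$, and let
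$v$ be the harmonic function with $v-w\in H^1_0(B_r(x))$. Dirichlet's principle gives
$\|Dv-(Dw)_r\|_r\le E(r)$. By the interior estimates for harmonic functions we can therefore fix
$\theta=\theta(n)\in(0,\frac12)$ such that
\begin{equation}\label{decay}
E(\theta r)\le\tfrac14E(r)+\theta^{-n/2}\|Dw-Dv\|_r .
\end{equation}
Suppose that $E(\theta r)\le\frac12E(r)+\beta(r)$ for all $r\le r_1$ and all $x$ in an open set,
where $\sum_j\beta(\theta^jr_1)<\infty$. Then $\sum_jE(\theta^jr_1)$ converges uniformly in $x$.
As $|(Dw)_{\theta r}-(Dw)_r|\le\theta^{-n/2}E(r)$, the means $(Dw)_{\theta^jr_1}$, which are
continuous in $x$, converge uniformly. Hence $Dw$ is continuous on that set and
\begin{equation}\label{sup}
|Dw(x)|\le C\|Dw\|_{r_1}+C\sum_{j\ge0}\beta(\theta^jr_1).
\end{equation}
\end{remark}

Harmonic coordinates (\cite{DK}) lead to an elliptic equation only in Riemannian signature. The
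idea of using the Euclidean Laplacian of a chart instead underlies \cite{RT1}; see also \cite{B}
for another gauge adapted to Lorentzian metrics. We impose the Euclidean de Donder condition in
the \emph{new} coordinates. This is a nonlinear system, but it has divergence form and its
coefficients contain no derivatives of $g$.

\begin{Lemma}\label{gauge}
Let $g$ be a Dini continuous GT-metric near $0\in\R^n$. Then near $0$ there is a
$C^1$-diffeomorphism $y$ of class $H^2$ such that $k=y_*g$ satisfies
\begin{equation}\label{dd}
\sum_i\pa_ik_{ij}=\tfrac12\,\pa_j\tr k\qquad\text{for all }j.
\end{equation}
\end{Lemma}
\begin{proof}
We may assume that $g(0)=\eta$. Condition \eqref{dd} is unaffected by constant factors, so we
may replace $g$ by $\eta+\chi(x)(g(sx)-\eta)$, where $s>0$ is small and $\chi\in C^\infty_c(B_2)$
equals $1$ on $B_1$. Then $g-\eta\in H^1(\R^n)$ is supported in $B_2$ and, by concavity of
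$\omega$,
\[
|g-\eta|\le C\omega(s),\qquad |g(x)-g(x')|\le C\omega(s|x-x'|)\quad(|x-x'|\le1),
\]
with $C$ independent of $s$.

Put $S(k)=k-\frac12(\tr k)I$. For a symmetric matrix $G$ and a small matrix $Z$ let
\[
P=I+\eta Z,\qquad A(G,Z)=(\det P)\,S\big(\eta-P^{-T}GP^{-1}\big)P^{-T}.
\]
We look for $y$ in the form $y=x+\eta w(x)$. Equation \eqref{dd} reads $\dv S(\eta-k)=0$, the
divergence being taken row by row. Changing variables in its weak form, we see that it follows
from $\dv A(g,Dw)=0$. Now $A(\eta,Z)=S(Z+Z^T)+O(|Z|^2)$ and $\dv S(Dw+Dw^T)=\Delta w$. So we have
to solve
\[
\Delta w=\dv f_0(g,Dw),\qquad f_0(G,Z):=S(Z+Z^T)-A(G,Z),
\]
where $f_0$ and $D_Zf_0$ vanish at $(\eta,0)$. Let $\delta=\theta^{n/2}/4$, and choose
$\kappa\in(0,\frac12)$ such that $|D_Zf_0|\le\delta$ for $|G-\eta|,|Z|\le\kappa$. Let $\pi$ be the
nearest point projection onto $\{|Z|\le\kappa\}$ and $f(G,Z)=f_0(G,\pi Z)$. Then
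\begin{equation}\label{flip}
|f(G,Z)-f(G',Z')|\le\delta|Z-Z'|+C|G-G'|
\end{equation}
for all $Z,Z'$ and all $G,G'$ within $\kappa$ of $\eta$. We take $s$ so small that
$|g-\eta|\le\kappa$.

Let $\mathcal P$ be the orthogonal projection of $L^2(\R^n,\R^{n\times n})$ onto the subspace of
gradients. By \eqref{flip}, $Z\mapsto\mathcal Pf(g,Z)$ is a contraction. Its fixed point $Z=Dw$
satisfies $\Delta w=\dv f(g,Dw)$ and $\|Dw\|_{L^2}\le C\omega(s)$. Since $\mathcal P$ commutes
with translations, \eqref{flip} also gives
$\|Z(\cdot+h)-Z\|_{L^2}\le C\|g(\cdot+h)-g\|_{L^2}$. Hence $Dw\in H^1$.

In the notation of Rem.\ \ref{camp}, testing the equation with $w-v$ shows that for $r\le1$
\[
\|Dw-Dv\|_r\le\|f(g,Dw)-f(g(x),(Dw)_r)\|_r\le\delta E(r)+C\omega(sr).
\]
By \eqref{decay}, $E(\theta r)\le\frac12E(r)+C\omega(sr)$. Thus $Dw$ is continuous, and by
\eqref{sup} and \eqref{dini}
\[
\sup|Dw|\le C\sum_{j\ge0}\omega(s\theta^j)\le C\omega(s)+C\int_0^s\frac{\omega(r)}r\,dr<\kappa
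\]
for small $s$. Then $f(g,Dw)=f_0(g,Dw)$ and $Dy$ is invertible, so $y$ has the required
properties.
\end{proof}

For the rest of this section $g$ satisfies the hypotheses of Th.\ \ref{main}.

\begin{Proposition}\label{regular}
The regular charts cover $M$ and form a $C^2$-atlas. In each of them the curvature is locally
bounded.
\end{Proposition}
\begin{proof}
Let $k$ be as in Lemma \ref{gauge}. By Lemma \ref{inv} it is a GT-metric with locally bounded
curvature. From \eqref{dd} we get $\sum_iL(k)_{ijil}=-\frac12\Delta k_{jl}$. So by \eqref{riem},
$\Delta k$ is a function, and locally
\[
|\Delta k|\le C(1+|Dk|^2).
\]
The remaining argument is standard for continuous solutions of such systems. Let $v$ be the
harmonic replacement of $k$ on $B_r(x)$ and $\Phi(r)=\int_{B_r(x)}(1+|Dk|^2)$. Testing with
$k-v\in H^1_0\cap L^\infty$ and using the maximum principle gives
\begin{equation}\label{osc}
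\int_{B_r(x)}|Dk-Dv|^2\le C\,\big(\mathrm{osc}_{B_r(x)}k\big)\,\Phi(r).
\end{equation}
Hence $\Phi(\tau r)\le C(\tau^n+\mathrm{osc}_{B_r(x)}k)\Phi(r)$ for $0<\tau<1$. Choosing first
$\tau$ and then $r$ small, we get $\Phi(\tau r)\le\tau^{n-1/2}\Phi(r)$, so
$\Phi(r)\le Cr^{n-1/2}$, locally uniformly in $x$. By Morrey's lemma $k\in C^{0,3/4}$, and
\eqref{osc} improves to $\|Dk-Dv\|_r\le Cr^{1/8}$. By Rem.\ \ref{camp}, $Dk$ is continuous.
Therefore $\Delta k\in L^\infty_\loc$, and the classical estimates for the Newtonian potential of
a bounded function show that the chart is regular. The other claims follow from Lemma \ref{inv}.
\end{proof}

As in \cite{RT3}, we call a curve a \emph{geodesic} if it solves the geodesic equation in the
improved, here the regular, charts. Geodesics are $C^1$-curves in $M$, and by Lemma \ref{inv}
they are the usual ones if $g\in C^1$. In a regular chart the Christoffel symbols are
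log-Lipschitz. By Osgood's uniqueness theorem each $v\in TM$ is thus the initial velocity of
exactly one maximal geodesic, and $\exp_p$ is well defined.

Now fix a regular chart centred at a given point, and set $g_\eps=g*\rho_\eps$ in this chart,
with $\rho_\eps$ a standard mollifier. On a fixed closed ball around $0$ and for small $\eps$,
\begin{equation}\label{approx}
g_\eps\to g\ \text{ in }C^1,\qquad R[g_\eps]=L(g)*\rho_\eps+N(g_\eps,\pa g_\eps)\ \text{ is
bounded uniformly in }\eps,
\end{equation}
because $L(g)=R[g]-N(g,\pa g)$ is locally bounded. We follow the strategy of \cite{KSS,CleF} and
estimate Jacobi fields of $g_\eps$. In contrast to \cite{KSS,KSSV}, no bound on $\pa^2g_\eps$ is
available.

\begin{Lemma}\label{jacobi}
There are $r_0,C>0$ such that the following holds for $g$ and for $g_\eps$, $\eps$ small. The
geodesics $\gamma$, $\bar\gamma$ with initial data $(p,v),(\bar p,\bar v)\in B_{r_0}\times B_{r_0}$
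exist on $[0,1]$, and with $a=p-\bar p$, $b=v-\bar v$,
\begin{equation}\label{lip}
|\gamma(1)-\bar\gamma(1)-a-b|+|\gamma'(1)-\bar\gamma'(1)-b|\le\tfrac12(|a|+|b|).
\end{equation}
For each $p\in B_{r_0}$ and almost all $v\in B_{r_0}$,
\begin{equation}\label{inertial}
|D\exp_p(v)-I|\le C|v|,\qquad|(\exp_p^*g)(v)-g_p|\le C|v|^2 .
\end{equation}
Moreover, the $g_\eps$-geodesics converge to the $g$-geodesics in $C^1([0,1])$, uniformly in
$(p,v)$.
\end{Lemma}
\begin{proof}
The Christoffel symbols $\Gamma_\eps$ are uniformly bounded. So for small $r_0$ the geodesics
exist on $[0,1]$, stay in the ball where \eqref{approx} holds and satisfy $|\gamma'|\le2|v|$, and
parallel transport $\Pi_t$ along them satisfies $|\Pi_t^{\pm1}-I|\le C|v|$. The convergence
statement follows from the Arzel\`a--Ascoli theorem and the uniqueness of $g$-geodesics. The
parallel transports then converge uniformly as well.

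For $g_\eps$, a variation $(a,b)$ of $(p,v)$ gives the Jacobi field $J$ with $J(0)=a$ and
$\nabla_tJ(0)=b+\Gamma_\eps(a,v)$. By \eqref{approx}, $j=\Pi_t^{-1}J$ satisfies
$|j''|\le C|v|^2|j|$, whence
\begin{equation}\label{j}
|j(1)-j(0)-j'(0)|+|j'(1)-j'(0)|\le C|v|^2(|a|+|b|).
\end{equation}
The variations of $\gamma(1)$ and $\gamma'(1)$ are $J(1)$ and
$\nabla_tJ(1)-\Gamma_\eps(J(1),\gamma'(1))$. They therefore differ from $a+b$ and $b$ by at most
$C|v|(|a|+|b|)$. Shrinking $r_0$ and integrating along a segment we obtain \eqref{lip} for
$g_\eps$, and in the limit for $g$.

For $a=0$, \eqref{j} says that $|\Pi_1^{-1}D\exp_p(v)-I|\le C|v|^2$ for $g_\eps$. The derivatives
$D\exp^{g_\eps}_p$ converge weak-$*$ in $L^\infty$ and the $\Pi_1$ converge uniformly, so this
inequality holds almost everywhere for $g$. As $\Pi_1$ is an isometry, \eqref{inertial} follows.
\end{proof}

\begin{Proposition}\label{totally}
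Let $U=B_r$ with $r$ sufficiently small, and for $p\in U$ let
$\tilde U_p=\{v\in B_{r_0}:\exp_pv\in U\}$. Then $\tilde U_p$ is open and star-shaped, and
$\exp_p:\tilde U_p\to U$ is a bi-Lipschitz homeomorphism. Any $p,q\in U$ are joined by exactly
one geodesic $[0,1]\to U$, and its initial velocity $\overrightarrow{pq}$ is, in the regular
chart, a Lipschitz function of $(p,q)$. The same holds for $g_\eps$, $\eps$ small.
\end{Proposition}
\begin{proof}
By \eqref{lip}, $v\mapsto\exp_pv-p-v$ is $\frac12$-Lipschitz. So $\exp_p$ is bi-Lipschitz on
$B_{r_0}$, and by the contraction principle its image contains $B_{r_0/2}(p)$. Let $r<r_0/8$. For
$p,q\in U$ there is then a unique $v\in B_{r_0}$ with $\exp_pv=q$. It satisfies $|v|<4r<r_0/2$,
and is Lipschitz in $(p,q)$ by \eqref{lip}. The geodesic $\gamma(t)=\exp_p(tv)$ stays in
$B_{7r}$, so for small $r$
\[
(|\gamma|^2)''=2|\gamma'|^2-2\gamma\cdot\Gamma(\gamma',\gamma')\ge0 .
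\]
Thus $\gamma$ stays in $U$ (this is Whitehead's argument), and $\tilde U_p$ is star-shaped.
Finally, any geodesic $[0,1]\to U$ from $p$ has initial velocity in $B_{r_0/2}$, since otherwise
$\tilde U_p$ would contain a vector of norm $r_0/2$.
\end{proof}

We refer to these sets $U$ as \emph{totally normal}. They are relatively compact in a
$C^1$-chart, so $\exp_p$ is also bi-Lipschitz for the given smooth structure of $M$. On $U$ we
define
\[
Q_p(q)=g_p(\overrightarrow{pq},\overrightarrow{pq}),\qquad
P_p(q)=\frac{d}{dt}\Big|_{t=1}\exp_p(t\,\overrightarrow{pq}).
\]
By \eqref{lip}, the vector field $P_p$ is Lipschitz in the regular chart. Its integral curves are
$t\mapsto\exp_p(e^tv)$, and $g(P_p,P_p)=Q_p$.

\begin{Theorem}[The Gauss Lemma]\label{gauss}
The function $Q_p$ is $C^1$ and $\grad Q_p=2P_p$. If $\exp_p$ is differentiable at
$v\in\tilde U_p$, then for all $w\in T_pM$
\[
g\big(T_v\exp_p(v),T_v\exp_p(w)\big)=g_p(v,w).
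\]
\end{Theorem}
\begin{proof}
The smooth Gauss lemma gives $dQ^\eps_p=2g_\eps(P^\eps_p,\cdot)$ for the objects associated with
$g_\eps$. If $\exp_p^{g_\eps}v_\eps=\exp_pv$, then
$|v_\eps-v|\le2|\exp_p^{g_\eps}v-\exp_pv|$ by \eqref{lip}. So by Lemma \ref{jacobi},
$Q_p^\eps\to Q_p$ and $P_p^\eps\to P_p$ uniformly on $U$, which proves the first claim. The second
follows by differentiating $Q_p(\exp_pv)=g_p(v,v)$ in the direction $w$.
\end{proof}

\section{Causality theory}

Let $g$ now be Lorentzian, of signature $(-+\dots+)$, and time-oriented. A future directed causal
(timelike) curve is a locally Lipschitz curve $\alpha$ whose derivative is non-zero, future
directed and causal (timelike) almost everywhere. Its length is
$\int\sqrt{-g(\alpha',\alpha')}$. The set $I^+(p,U)$ consists of the endpoints of such timelike
curves in $U$ starting at $p$, and $J^+(p,U)$ consists of $p$ and the endpoints of such causal
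curves. For $U=M$ we write $p\ll q$ and $p\le q$. These notions are invariant under $C^1$-changes
of coordinates, so we may work in regular charts.

The next result completes the proof of Th.\ \ref{main}. With Th.\ \ref{gauss} available, the
argument is close to the classical one (cf.\ \cite{M}).

\begin{Theorem}\label{lcb}
Under the hypotheses of Th.\ \ref{main}, statements (ii) and (iii) of that theorem hold on every
sufficiently small totally normal set $U$.
\end{Theorem}
\begin{proof}
We take $U$ so small that some linear coordinate function increases strictly along future
directed causal curves. Set $I_p=\exp_p(I^+(0)\cap\tilde U_p)$ and
$J_p=\exp_p(J^+(0)\cap\tilde U_p)$. Then $I_p$ is open and $J_p$ is its closure in $U$. Geodesics
keep their causal character and time orientation. Hence $I_p\subseteq I^+(p,U)$,
$J_p\subseteq J^+(p,U)$, and $P_p$ is future directed causal on $J_p\setminus\{p\}$. Let
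$\alpha:[0,1]\to U$ be future directed causal. By Th.\ \ref{gauss}, almost everywhere
\begin{equation}\label{mono}
(Q_p\circ\alpha)'=2g(P_p,\alpha').
\end{equation}

If $\alpha(0)\in I_p$, then $\alpha$ remains in $I_p$. Indeed, $Q_p\circ\alpha$ does not increase
before a first exit time. So the exit point would lie in $J_p\cap\{Q_p<0\}=I_p$, which is absurd.

Now let $\alpha(0)=p$. Choose $p_j\to p$ on a past directed timelike geodesic from $p$, so that
$p\in I_{p_j}$. By the previous step $\overrightarrow{p_j\alpha(t)}$ is future directed timelike,
and in the limit $\alpha(t)\in J_p$. Thus $J^+(p,U)=J_p$. Since $\alpha(t)\ne p$ for $t>0$, the
right hand side of \eqref{mono} is non-positive, and it vanishes only where $\alpha'$ and $P_p$
are null and proportional. For timelike $\alpha$ this gives $Q_p(\alpha(1))<0$, so
$I^+(p,U)=I_p$. The identity for the boundaries follows because $\exp_p$ is a homeomorphism.

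For (iii), let $q=\alpha(1)$ and let $t_0$ be the last zero of $Q_p\circ\alpha$. Almost
everywhere on $[0,t_0]$, $\alpha'$ is null and proportional to $P_p$. On $(t_0,1]$ the reverse
Cauchy--Schwarz inequality gives
\[
\big(\sqrt{-Q_p\circ\alpha}\,\big)'=\frac{-g(P_p,\alpha')}{\sqrt{-g(P_p,P_p)}}
\ge\sqrt{-g(\alpha',\alpha')}.
\]
So the length of $\alpha$ is at most $\sqrt{-Q_p(q)}$, the length of the radial geodesic.
Equality forces $\alpha'=\lambda P_p(\alpha)$ almost everywhere, with $\lambda>0$ locally bounded
on $(0,1]$. As $P_p$ is Lipschitz, this implies
$\alpha(t)=\exp_p\big(e^{-\int_t^1\lambda}\,\overrightarrow{pq}\big)$ for $t>0$.
\end{proof}

The usual global consequences now follow as in \cite[Sec.\ 3]{KSSV}.

\begin{Corollary}
Let $(M,g)$ be a space-time satisfying the hypotheses of Th.\ \ref{main}.
\begin{itemize}
\item[(i)] The relations $\ll$ and $\le$ can equivalently be defined by broken geodesics.
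\item[(ii)] The relation $\ll$ is open, and each of $p\ll q\le r$ and $p\le q\ll r$ implies
$p\ll r$.
\item[(iii)] A causal curve from $p$ to $q$ of maximal length is a reparametrised geodesic. If
$p\not\ll q$, every future directed causal curve from $p$ to $q$ is a reparametrised null
geodesic.
\end{itemize}
\end{Corollary}
\begin{proof}
Divide the curves into finitely many pieces lying in sets as in Th.\ \ref{lcb}. Replacing each
piece by a radial geodesic gives (i). Openness of $\ll$ follows from that of the sets
$I^\pm(\cdot,U)$ near the two ends of a timelike curve. The rest of (ii) follows piece by piece
from the fact that future directed causal curves in $U$ cannot leave a set $I_{p'}$, and its time
dual. For (iii), apply Th.\ \ref{main} (iii) to overlapping pieces. If $p\not\ll q$, then by (ii)
the corresponding radial geodesics are null, so every piece is maximal.
\end{proof}

\section{Further aspects: the role of the hypotheses}

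We first show that the estimates \eqref{inertial}, which say that normal coordinates are inertial
to second order, characterise bounded curvature.

\begin{Theorem}\label{converse}
A Dini continuous GT-metric $g$ has locally bounded curvature if and only if every point is the
centre of a $C^1$-chart with the following property: $g$ is $C^1$, and for some $r_0,C>0$ and all
$p\in B_{r_0}$ there is a Lipschitz map $e_p$ on $B_{r_0}$ with $e_p(0)=p$ that satisfies
\eqref{inertial} in place of $\exp_p$.
\end{Theorem}
\begin{proof}
Necessity is contained in Prop.\ \ref{regular} and Lemma \ref{jacobi}. Conversely, write
$e_p(v)=p+v+\xi(v)$ and $w=g_p\xi$. Then $D\xi=O(|v|)$ and $\xi=O(|v|^2)$, so the second estimate
in \eqref{inertial} becomes
\[
g(p+v)=g_p-Dw-Dw^T+O(|v|^2).
\]
The operator $L$ annihilates constants and symmetrised gradients. Hence
$|(L(g)*\rho_\eps)(p)|\le C$, uniformly for $p$ near $0$ and small $\eps$. So $L(g)$, and with it
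$R[g]$, is bounded near $0$, and Lemma \ref{inv} transfers this to the charts of $M$.
\end{proof}

For Th.\ \ref{notc11} we use Ornstein's theorem (\cite{O}): there are
$\psi_m\in C^\infty_c(\R^2)$ with
\begin{equation}\label{orn}
\|\pa_1^2\psi_m\|_{L^1}+\|\pa_2^2\psi_m\|_{L^1}=1,\qquad\|\pa_1\pa_2\psi_m\|_{L^1}\to\infty .
\end{equation}
The duality argument is modelled on McMullen's proof (\cite{McM}) that $\dv X=f$ need not have a
Lipschitz solution for bounded $f$.

\begin{proof}[Proof of Theorem \ref{notc11}]
Let $D\subseteq\R^2$ be the open unit disc and $M=D\times\R^{n-2}$. Given $f\in C_0(D)$, let $u$
be its logarithmic potential, so that $\Delta u=f$ and $u\in C^{1,1/2}$. For small $f$,
\[
g=\eta+u(x^1,x^2)\big((dx^1)^2+(dx^2)^2\big)
\]
is a metric with the signature of $\eta$. Up to symmetries, the only non-zero component of $L(g)$
is $L(g)_{1212}=-f/2$. Hence $R[g]$ is continuous.

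To choose $f$, let $\Psi_m=\psi_m\otimes\chi$, where $\chi\in C^\infty_c(\R^{n-2})$ is
non-negative with integral $1$ (and is omitted if $n=2$). By scaling we may assume that
$\Psi_m$ is supported in $B_1$. For $a\in M$ put
\[
c_m=\|\pa_1\pa_2\Psi_m\|_{C^1},\quad r_m=(m+c_m)^{-2},\quad
\Psi_{m,a}(x)=r_m^{2-n}\Psi_m\Big(\frac{x-a}{r_m}\Big),\quad\vphi_{m,a}=\pa_1\pa_2\Psi_{m,a}.
\]
For large $m$ the functional $f\mapsto\int f\vphi_{m,a}$ on $C_0(D)$ has norm
$\|\pa_1\pa_2\psi_m\|_{L^1}$. By the theorems of Banach--Steinhaus and Baire there is an
arbitrarily small $f$ such that
\begin{equation}\label{unb}
\sup_m\Big|\int f\vphi_{m,a}\Big|=\infty\qquad\text{for all }a\in M\cap\mathbb Q^n .
\end{equation}

Suppose that on some open set $g=F^*g'$, with $F$ a $C^1$-diffeomorphism and $g'\in C^{1,1}$. By
Lemma \ref{inv}, $F$ is $C^2$ and $R[g]=F^*R[g']$. Fix a rational point $a$ of this set.
Composing with an affine map we arrange that $F(a)=a$ and $DF(a)=I$. Write $\Psi=\Psi_{m,a}$ and
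$\vphi=\vphi_{m,a}$, with $m$ large. The ball $B_{2r_m}(a)$ contains the supports of $\vphi$ and
$\vphi\circ F$. On it $DF=I+O(r_m)$ and $F(x)=x+O(r_m^2)$, so
$|\vphi\circ F-\vphi|\le Cc_mr_m^{1-n}$. A change of variables therefore gives
\[
\int R[g']_{1212}\,\vphi-\int R[g]_{1212}\,\vphi=O(c_mr_m)=O(1).
\]
Both $N(g,\pa g)$ and $N(g',\pa g')$ are in $C^{0,1/2}$, and $\int\vphi=0$. So these terms
contribute $O(c_mr_m^{1/2})=O(1)$, and we obtain
\begin{align*}
\int f\vphi&=\int\big(\pa_1^2g'_{22}+\pa_2^2g'_{11}-2\pa_1\pa_2g'_{12}\big)\,\pa_1\pa_2\Psi+O(1)\\
&=\int\big(\pa_1\pa_2g'_{22}-2\pa_2^2g'_{12}\big)\,\pa_1^2\Psi
+\int\pa_1\pa_2g'_{11}\,\pa_2^2\Psi+O(1).
\end{align*}
Since $\pa^2g'$ is bounded and $\|\pa_1^2\Psi\|_{L^1}+\|\pa_2^2\Psi\|_{L^1}=1$ by \eqref{orn},
this contradicts \eqref{unb}.
\end{proof}

\begin{remark}
In Riemannian signature, \eqref{approx} and Prop.\ \ref{totally} show that this metric is locally
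a limit of smooth metrics with uniform bounds on curvature and injectivity radius. So it has
two-sided curvature bounds in the sense of Alexandrov. Distance preserving homeomorphisms between
Lipschitz Riemannian metrics are $C^{1,1}$ (\cite{S}), so the restriction to $C^1$-charts loses
nothing in the question of \cite{KL}.
\end{remark}

The examples for Th.\ \ref{sharp} are smooth off a linear subspace, and we will use the following
observations.

\begin{remark}\label{remov}
Let $\Sigma\subseteq\R^n$ be a linear subspace of codimension at least $2$ and $d$ the distance
to $\Sigma$. Suppose that $g$ is smooth off $\Sigma$, with $|g-\eta|+d\,|\pa g|\le C\omega(d)$.
Then $g$, extended by $\eta$, is in $C^\omega$. Indeed, for $|x-y|\le d(x)/2$ one uses the
gradient bound and the monotonicity of $\omega(r)/r$, and otherwise the bound on $g-\eta$. If
also $\pa g\in L^2_\loc(\R^n)$, then $g$ is a GT-metric. If in addition its curvature is bounded
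off $\Sigma$, then $R[g]$ equals this bounded function. For the difference lies in
$H^{-1}_\loc+L^1_\loc$ and is supported in $\Sigma$, while there are cut-off functions
$0\le\chi_j\le1$, equal to $1$ near $\Sigma$, that tend to $0$ in $H^1_\loc$ and almost
everywhere.
\end{remark}

The first example is a version of the spiral maps of Calabi and Hartman (\cite{CH}), with boosts
in place of rotations.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Averaging $\omega(tr)$ over $t\in(\frac12,1)$ with a smooth weight changes $\omega$ by at most a
factor $2$, so we may assume that $\omega$ is smooth on $(0,\infty)$. By concavity
$0\le r\omega'\le\omega$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$, and set
\[
m(r)=\int_r^\infty\frac{\chi(t)\omega(t)}t\,dt,\qquad\vartheta=c\log(1+m),\qquad
a=-r\vartheta'=\frac{c\,\chi\omega}{1+m},
\]
with $c>0$ so small that $a\le\frac12$. Then $\vartheta(r)\to\infty$ as $r\to0$. Near $0$ we have
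$r|a'|\le Ca\le C\omega$, and
$\int_0^1a^2\,dr/r\le C\int_0^1|m'|(1+m)^{-2}dr<\infty$.

Let $\eta$ be the Minkowski metric, $K(x^0,x^1,\dots)=(x^1,x^0,0,\dots,0)$ the generator of a
boost, and $F(x)=e^{\vartheta(|x|)K}x$, $F(0)=0$. For $x\ne0$ and $\hat x=x/|x|$ the matrix
\[
DF=e^{\vartheta K}\big(I-a\,K\hat x\,\hat x^T\big)
\]
is invertible. For $y\ne0$ we have
$r\frac d{dr}\log(|e^{-\vartheta(r)K}y|/r)\le a-1\le-\frac12$, so $|e^{-\vartheta(r)K}y|=r$ has
exactly one solution $r$, and $F$ is bijective. Also $|x|^{3/2}\le|F(x)|\le|x|^{1/2}$ for
$|x|\le1$, and $F(x)=x$ for $|x|\ge 1$. Hence $F$ is a homeomorphism of $\R^n$ and a
diffeomorphism off $0$.

The factor $e^{\vartheta K}$ cancels in $g=F^*\eta$, so $|g-\eta|+|x||\pa g|\le Ca(|x|)$ near $0$.
By Rem.\ \ref{remov}, $g$ is a GT-metric in $C^\omega$ with $R[g]=0$. A geodesic as in the
statement has the form $\gamma(t)=F^{-1}(tv)$ with $v$ timelike. Therefore
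$|\gamma(t)|/t=|e^{-\vartheta(|\gamma(t)|)K}v|\to\infty$.
\end{proof}

In the second example the boost degenerates along a null line, in such a way that bounded
curvature components produce infinite focusing. We build it from a Riesz product. The underlying
phenomenon, that a map with asymptotically trivial distortion can be singular on a line, is
known from quasiconformal theory (\cite{Ca}).

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
\emph{Step 1: a singular parameter.} Let $a_j=c/\sqrt j$ with $c>0$ small; the constants $C$ in
this step do not depend on $c$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty]$. For $s\in\R$ and $r>0$ set
\begin{gather*}
\mu(s,r)=\prod_{j\ge1}\big(1+a_j\chi(4^jr)\cos4^js\big),\qquad
\mu_k(s)=\mu(s,4^{-k})=\prod_{j=1}^k(1+a_j\cos4^js),\\
f(s,r)=\int_0^s\mu(t,r)\,dt,\qquad\beta=\frac{\pa_rf}{\mu},\qquad
b(r)=\big(\log(e+1/r)\big)^{-1/2}.
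\end{gather*}
For $r\ge1$ we have $\mu=1$ and $\beta=0$. We claim that the derivatives in $(s,r)$ satisfy
\begin{equation}\label{mu}
r^{i+1}|\pa^{i+1}\log\mu|+r^i|\pa^i\beta|\le Cc\,b(r)\qquad(i=0,1,2).
\end{equation}
Let $4^{-k}\le r\le4^{1-k}$, so that $\mu=\mu_{k-1}\cdot(1+a_k\chi(4^kr)\cos4^ks)$. The bound for
$\log\mu$ follows from $\sum_{j\le k}a_j4^{lj}\le Ca_k4^{lk}$ for $l=1,2,3$. Next,
\[
\pa_rf=a_k4^k\chi'(4^kr)H(s),\qquad H(s)=\int_0^sh,\qquad h(s)=\mu_{k-1}(s)\cos4^ks .
\]
Here $h$ is a cosine polynomial with frequencies between $\frac234^k$ and $\frac434^k$. Hence
$H(s)=\int\kappa(4^kt)h(s-t)\,dt$, where $\kappa$ is a fixed Schwartz function with
$\hat\kappa(\xi)=1/(\mathrm i\xi)$ for $\frac23\le|\xi|\le\frac43$. Moreover,
\[
\Big|\log\frac{\mu_{k-1}(s-t)}{\mu_{k-1}(s)}\Big|\le Cc\sum_{j<k}\min(1,4^j|t|)
\le1+\log(1+4^k|t|)
\]
for small $c$. So $G=4^kH/\mu_{k-1}$ is bounded uniformly in $k$. From
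$G'=4^k\cos4^ks-G\,(\log\mu_{k-1})'$ we get $|G^{(i)}|\le C4^{ik}$ for $i\le2$, and \eqref{mu}
follows.

For small $c$, \eqref{mu} gives $(t/r)^{1/4}\le\mu(s,t)/\mu(s,r)\le(r/t)^{1/4}$ for $t\le r$. In
particular $r^{1/4}\le\mu\le r^{-1/4}$ for $r\le1$. Integrating $\pa_rf=\beta\mu$, we see that
$f(\cdot,r)$ converges uniformly as $r\to0$ to a function $f_0$, with
$|f_0(s)-f(s,r)|\le Cc\,r\mu(s,r)$. On $[s,s+r]$ the function $\mu(\cdot,r)$ varies by at most a
factor $2$. So $f_0(s+r)-f_0(s)\ge(\frac12-Cc)\,r\mu(s,r)>0$, and $f_0$ is strictly increasing.

Finally, put $A_k=\sum_{j\le k}a_j^2$, which tends to $\infty$. From $\log(1+x)\le x-x^2/3$ for
$|x|\le\frac12$ we get
\[
\log\mu_k\le-\tfrac16A_k+\sum_{j\le k}\big(a_j\cos4^js-\tfrac16a_j^2\cos(2\cdot4^js)\big).
\]
The last sum has $L^2$-norm $O(A_k^{1/2})$ over a period. Thus $\mu_k\to0$ in measure, and
\begin{equation}\label{div}
\int_{s_1}^{s_2}\frac{ds}{\mu_k(s)}\to\infty\qquad\text{whenever }s_1<s_2 .
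\end{equation}

\emph{Step 2: the metric.} We use coordinates $(s,w,z)\in\R\times\R\times\R^{n-2}$, the metric
$\eta=-2\,ds\,dw+|dz|^2$ with time orientation $\pa_s+\pa_w$, and the null line
$\ell=\{w=0,\,z=0\}$. Define $\varrho>0$ off $\ell$ by $\varrho^2=|z|^2+w^2(1-\chi(|w|/|z|))$. It
is smooth, homogeneous of degree one in $(w,z)$, and equal to $|z|$ for $|w|\le|z|$. Set
\[
F(s,w,z)=\Big(f(s,\varrho),\frac w{\mu(s,\varrho)},z\Big)\ \text{ off }\ell,\qquad
F(s,0,0)=(f_0(s),0,0).
\]
By Step 1, $F$ is continuous, $F-\mathrm{id}$ is bounded, $F^{-1}(\ell)=\ell$, and $F$ maps
$\ell$ bijectively to itself. Off $\ell$,
\[
g_0:=F^*\eta=-2\,(ds+\beta\,d\varrho)(dw-w\,d\log\mu)+|dz|^2,
\]
with $\beta$ and $\mu$ evaluated at $(s,\varrho)$. By \eqref{mu},
\begin{equation}\label{g0}
|g_0-\eta|+\varrho\,|\pa g_0|\le Cc\,b(\varrho).
\end{equation}
For small $c$, $g_0$ is non-degenerate, so $F$ is a proper local diffeomorphism of
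$\R^n\setminus\ell$. This set is simply connected because $n\ge4$. Hence $F$ is a diffeomorphism
of it and a homeomorphism of $\R^n$. It preserves time orientation, being the identity for
$\varrho\ge1$.

On a thin tube $M=\{\varrho<r_1\}$ we now set
\[
g=g_0-|z|^2ds^2 .
\]
Off $\ell$ we have $R[g_0]=0$ and $|\pa^i(g-g_0)|\le C\varrho^{2-i}$ for $i\le2$. So by
\eqref{riem} and \eqref{g0}, $R[g]=R[g]-R[g_0]$ is bounded there. As $1/\varrho\in L^2_\loc$ for
$n\ge4$, Rem.\ \ref{remov} shows that $g$ is a GT-metric with bounded curvature and the stated
modulus. It is uniformly close to $\eta$. Thus $s+w$ increases along future directed causal
curves, and they have uniformly bounded speed when parametrised by it.

\emph{Step 3: any two points of $\ell$ are chronologically related.} Let $p=(s_0,0,0)$ and
$q=(s_3,0,0)$ with $s_0<s_1<s_2<s_3$. Let $r=4^{-k}$ with $k$ large, and let $e\in\R^{n-2}$ be a
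unit vector. There is $d>0$, independent of $k$, such that $f(s_1,r)-f_0(s_0)\ge d$ and
$f_0(s_3)-f(s_2,r)\ge d$. So the straight segments
\[
\text{from }F(p)\text{ to }\big(f(s_1,r),\,r^2/d,\,re\big)\qquad\text{and}\qquad
\text{from }\big(f(s_2,r),\,-r^2/d,\,re\big)\text{ to }F(q)
\]
are future directed and $\eta$-timelike. Their preimages under $F$ lie in $M$ for large $k$ and
are smooth except at $p$ and $q$. They are $g$-timelike since $g\le g_0$, and Lipschitz when
parametrised by $s+w$. We join them by the curve $\alpha(s)=(s,\mu_k(s)v(s),re)$,
$s_1\le s\le s_2$, where
\[
v(s_1)=\frac{r^2}d,\qquad v'=-\frac{\lambda r^2}{\mu_k},\qquad
\lambda=\frac2d\Big(\int_{s_1}^{s_2}\frac{ds}{\mu_k}\Big)^{-1},
\]
so that $v(s_2)=-r^2/d$. Since $|\mu_kv|\le r^{7/4}/d\le r$, we have $\varrho=r$ along $\alpha$
and $F(\alpha(s))=(f(s,r),v(s),re)$. Therefore
\[
g(\alpha',\alpha')=-2\mu_kv'-r^2=(2\lambda-1)r^2,
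\]
which is negative for large $k$ by \eqref{div}. Also $\alpha'=\pa_s+O(r^{3/4})$ is future
directed. Hence $p\ll q$.

\emph{Step 4: non-uniqueness.} Let $U$ be a neighbourhood of $0$. If $p,q\in\ell$ are close to
$0$, then all causal curves from $p$ to $q$ lie in $U$. The map $z\mapsto-z$ is an isometry which
fixes $p$ and $q$ and preserves $s+w$. So a unique longest curve from $p$ to $q$ would lie in the
plane $z=0$, where $g=g_0$. Along any excursion of this curve from $\ell$, the second component
of $F$ would be monotone and non-zero, yet tend to $0$ at both ends. So the curve would lie in
$\ell$ and have length zero, contradicting Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
In the same coordinates consider, for small $|z|$, the pp-wave
\[
g=\eta-H(z)\,ds^2,\qquad H(z)=(z_1^2-z_2^2)\log\log(1/|z|).
\]
It lies in $W^{2,q}_\loc$ for all $q<\infty$, and its Ricci tensor
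$\frac12\Delta H\,ds^2=O(1/\log(1/|z|))$ is continuous. Let $s_j=s_0+jd$ with $d>0$. The polygon
with vertices
\[
(s_0,0,0),\quad(s_1,r^2/d,re_1),\quad(s_2,-r^2/d,re_1),\quad(s_3,0,0)
\]
is future directed timelike for small $r$. Indeed, the outer edges are $\eta$-timelike and
$H\ge0$ on them, while the middle edge, parametrised by $s$, has squared velocity
$r^2(4/d^2-\log\log(1/r))$. Step 4 above now applies with $F=\mathrm{id}$.
\end{proof}

The modulus required for Th.\ \ref{main} as a whole is thus determined exactly. We do not know
the exact threshold for the weaker property that maximisers are locally unique. Under a curvature
bound it holds for the modulus $(\log1/r)^{-\sigma}$ if $\sigma>1$, and for $n\ge4$ it can fail
if $\sigma\le\frac12$. The range $\frac12<\sigma\le1$ is not decided by our results.

\end{document}
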